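\documentclass[11pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\ii}{\mathrm i}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ima}{Im}
\allowdisplaybreaks

\title{On constant-coefficient SAV schemes of arbitrary order for the Landau--Lifshitz equation with small or vanishing damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $k\ge3$ we construct a scheme of order $k$ for the Landau--Lifshitz equation whose only implicit work in a time step is a fixed number of scalar Helmholtz problems with constant coefficients. The schemes preserve the unit length and are unconditionally energy stable. A scalar auxiliary variable (SAV) cancels the energy defect of the explicit terms, and a complex resolvent, in which the imaginary unit is replaced by the cross product with the magnetization, accounts for the precession. For smooth solutions we prove an $H^1$ error bound $C\tau^k$ for the time discretization, and a bound $C(\tau^k+h^2)$ for finite differences with no relation between $\tau$ and $h$. The constants do not deteriorate as the damping tends to zero, and the undamped equation is included.
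\end{abstract}

\section{Introduction}
The subject of this paper is the time discretization of the Landau--Lifshitz equation
\begin{subequations}\label{LL}
\begin{align}
m_t=-m\times\Delta m-\alpha\, m\times(m\times\Delta m)\quad&\text{in }\Omega\times(0,T],\\
|m|=1\quad&\text{in }\Omega\times[0,T],\\
\partial_\nu m=0\quad&\text{on }\partial\Omega\times(0,T].
\end{align}
\end{subequations}
Here $\Omega$ is a bounded domain or a torus of dimension $d\le3$, the magnetization $m$ takes values in $\mathbb R^3$, and $\alpha\ge0$ is the damping parameter. In common magnetic materials $\alpha$ is much smaller than one. For $\alpha=0$, \eqref{LL} is the Schr\"odinger map equation \cite{SSB,CSU}. Solutions obey the energy law
\begin{equation}\label{law}
\frac{d}{dt}E(m)=-\alpha\|m\times\Delta m\|^2,\qquad E(m)=\frac12\|\nabla m\|^2,
\end{equation}
to which the precession term $m\times\Delta m$ contributes nothing.

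Most schemes for \eqref{LL} with a convergence theory treat the precession implicitly. The midpoint scheme of Bartels and Prohl \cite{BP} is nonlinear. The tangent plane scheme of Alouges \cite{Al}, its second-order variant \cite{AFP}, and the semi-implicit projection methods analyzed in \cite{CWX,AGS} solve a nonsymmetric system whose coefficients change at every step; see \cite{KPPRS} for preconditioners. Akrivis, Feischl, Kov\'acs and Lubich \cite{AFKL} proved error bounds for linearly implicit BDF methods up to order five. Their systems also have variable coefficients, and for orders three to five the damping must exceed a positive threshold. For $\alpha=0$ and $d=1$, Banica, Maierhofer and Schratz \cite{BMS} obtained convergent schemes through the Hasimoto transform.

Schemes with constant coefficients are attractive because they allow fast transforms. The best known is the first-order Gauss--Seidel projection method of Wang, Garc\'ia-Cervera and E \cite{WGE}. Cai, Chen, Wang and Xie \cite{CCWX1,CCWX2} constructed a second-order scheme and proved its convergence for large damping. Gui, Wang and Chen \cite{GWC} proposed implicit--explicit Runge--Kutta schemes with artificial damping, and Li, Zheng and Shen \cite{LZS} constructed length preserving SAV schemes of orders up to five. To our knowledge, no error estimate for a high-order scheme with constant coefficients covers small damping together with the precession term, unless the time step is limited as for an explicit method.

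The obstacle is that the precession has the same differential order as the damping. Near a constant state, \eqref{LL} reduces to $\psi_t=(\alpha-\ii)\Delta\psi$. If Euler's method is stabilized by an implicit term $S\Delta(\psi^{n+1}-\psi^n)$, its amplification factor at high frequencies tends to $1-(\alpha-\ii)/S$. Stability then requires $S\ge(1+\alpha^2)/(2\alpha)$, and no $S$ works for $\alpha=0$. The following question therefore appears to be open: \emph{is there a high-order, length preserving, unconditionally energy stable scheme with constant coefficients that converges for every damping, without a CFL condition?}

We answer this question affirmatively. For each $k\ge3$ we obtain a scheme with the following properties:
\begin{itemize}
\item[(i)] after the first step, it solves $6(k-1)$ scalar complex Helmholtz problems with fixed coefficients per step, and no nonlinear equation;
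\item[(ii)] it preserves $|m|=1$ and satisfies a discrete energy law that bounds $E(m^n)$ for every step size (Theorem \ref{thm:energy});
\item[(iii)] for smooth solutions, its $H^1$ error is $O(\tau^k)$ in the time-discrete case and $O(\tau^k+h^2)$ with finite differences, for all $\tau$ and $h$ and uniformly down to $\alpha=0$ (Theorems \ref{thm:time} and \ref{thm:full}).
\end{itemize}

Property (ii) rests on the idea used by Li and Shen \cite{LS} for the Cahn--Hilliard--Navier--Stokes system, which builds on \cite{SXY,LYD}. The explicit terms are multiplied by a scalar whose exact value is known. The equation for this scalar contains an expression that vanishes on exact solutions and cancels the energy defect of the explicit terms. That equation is linear, and the resulting bound controls the physical energy. We adapt this device to fields with values in the sphere. Scalar corrections applied after a predictor also occur in relaxation methods \cite{Ke} and in \cite{HSW}.

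A scalar cannot remove the high-frequency instability described above, so (iii) needs a second ingredient. On the tangent plane at $m$, the map $v\mapsto m\times v$ acts as multiplication by $\ii$; this is classical, see \cite{CSU}. We apply a complex resolvent with constant coefficients to each Cartesian component and then replace $\ii$ by $m\times{}$. This inverts the implicit Runge--Kutta operator up to a relative error $O(\tau^{1/2})$, whatever the damping. Two applications leave a relative error $O(\tau)$, which Gronwall's lemma tolerates. We have not seen this construction elsewhere. Runge--Kutta steps in local coordinates \cite[Section IV.5]{HLW} and the cancellation behind the $H^1$ stability of \eqref{LL} \cite{SSB} are known tools.

Section 2 collects notation and inequalities. Section 3 presents the schemes, their implementation and their energy stability. Section 4 contains the error analysis, and Section 5 some closing remarks. A regularity result for the spatial discretization is proved in the appendix.

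\section{Preliminaries}
We treat two settings at once.
\begin{itemize}
\item[(C)] $\Omega$ is a smooth bounded domain or a flat torus, $\|\cdot\|_j$ is the $H^j$ norm, and $V=\{v\in H^3:\partial_\nu v=0\}$.
\item[(D)] Functions live on a uniform periodic grid of size $h$ on the unit torus. Here $\nabla$ consists of the forward differences, $\Delta$ is the $(2d+1)$-point Laplacian, and $(\cdot,\cdot)$ is the grid inner product with weight $h^d$. The norm $\|\cdot\|_j$ is built from the differences of order at most $j$, and $V=H^j$ is the space of all grid functions.
\end{itemize}
In both cases $\|\cdot\|$ is the $L^2$ norm and $(u,v)_1=(u,v)+(\nabla u,\nabla v)$. We have $(-\Delta u,v)=(\nabla u,\nabla v)$ for $u\in V$ and $v\in H^1$. The spaces $H^1$ and $V$ are the domains of $(I-\Delta)^{1/2}$ and $(I-\Delta)^{3/2}$, with equivalent norms.

The following inequalities are consequences of the Leibniz rule and of the embeddings $H^1\subset L^6$ and $H^2\subset L^\infty$. In (D) their constants are independent of $h$:
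\begin{gather}
\|fg\|\le C\|f\|_1\|g\|_1,\qquad \|fg\|_1\le C\|f\|_2\|g\|_1,\qquad \|fg\|_j\le C\|f\|_j\|g\|_j\quad(j\ge2),\label{prod}\\
\|\Delta(fv)-f\Delta v\|_1\le C\|f\|_3\|v\|_2,\label{comm}\\
\|\mu\cdot\Delta\mu\|_2\le C\|\mu\|_3^2\quad\text{if }|\mu|=1.\label{normal}
\end{gather}
For \eqref{normal}, note that $\mu\cdot\Delta\mu=-|\nabla\mu|^2$ in (C). In (D) the same formula holds with the average of the squared forward and backward differences.

If $\Theta$ is a smooth function, then $v\mapsto\Theta(v)$ is a smooth map on $V$ whose derivatives are bounded on bounded sets, uniformly in $h$. In particular,
\begin{equation}\label{comp}
\Theta(v+z)-\Theta(v)=Bz,\qquad B=\int_0^1\Theta'(v+\theta z)\,d\theta,
\end{equation}
with $B$ bounded in $H^3$. A function such as $\cN(x)=x/|x|$ will only be evaluated away from its singularities, and is understood to be smoothly modified near them.

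For a time step $\tau$ we put
\[
\tn v=\|v\|_1+\tau\|v\|_3 .
\]
Interpolation and \eqref{prod} give, for $v\in V$,
\begin{equation}\label{scaled}
\tau^{1/2}\|v\|_2\le C\tn v,\qquad \tn{fv}\le C\|f\|_3\tn v .
\end{equation}

We fix $\bar\alpha>0$ and let $\alpha\in[0,\bar\alpha]$. For a unit field $\mu\in V$ define
\[
P_\mu=I-\mu\mu^{\mathsf T},\qquad J_\mu v=\mu\times v,\qquad \Gamma(\mu)=\alpha P_\mu-J_\mu .
\]
Then $J_\mu^2=-P_\mu$ and $J_\mu P_\mu=P_\mu J_\mu=J_\mu$. Equation \eqref{LL}, or its grid version, reads
\begin{equation}\label{eq}
m_t=F(m):=\Gamma(m)\Delta m,\qquad m(t)\in V,\quad |m|=1,
\end{equation}
and \eqref{law} holds in both settings. For $v\in V$ and $g\in H^1$,
\begin{equation}\label{diss}
|(\Gamma(\mu)\Delta v,g)|\le C\|v\|_1\|g\|_1,\qquad (\Gamma(\mu)\Delta v,v)_1\le C\|v\|_1^2,
\end{equation}
where $C$ depends on $\|\mu\|_3$ and $\bar\alpha$. The first bound follows from $(\Gamma\Delta v,g)=-(\nabla v,\nabla(\Gamma^{\mathsf T}g))$. The second follows from the first and from $(\Gamma\Delta v,-\Delta v)=-\alpha\|P_\mu\Delta v\|^2\le0$.

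Let $k\ge3$ and $s=k-1$. We use the $s$-stage Radau IIA method, with matrix $A=(a_{jl})$, nodes $0<c_1<\dots<c_s=1$ and weights $b_j=a_{sj}>0$. We recall three facts from \cite[Sections IV.5, IV.12, IV.14]{HW}.
\begin{itemize}
\item The method has stage order $s$, and its quadrature formula has order $2s-1\ge k$.
\item The eigenvalues of $A$ have positive real parts.
\item The method is algebraically stable: in any real inner product space,
\begin{equation}\label{alg}
z_j=z_0+\tau\sum_la_{jl}f_l\quad(1\le j\le s)\quad\Longrightarrow\quad |z_s|^2\le|z_0|^2+2\tau\sum_jb_j\langle f_j,z_j\rangle .
\end{equation}
\end{itemize}
On $s$-tuples of fields, $A$ acts on the stage index and all other operators act stage by stage. We write $\one=(1,\dots,1)$. The only operator that the schemes invert is
\begin{equation}\label{T}
\cT=I-\tau(\alpha-\ii)A\Delta .
\end{equation}

\begin{lemma}\label{lem:T}
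For every $\tau>0$, $\cT$ is an isomorphism from complex $V^s$ onto complex $(H^1)^s$. For $\tau\le1$ we have $\tn{\cT^{-1}r}\le C\|r\|_1$, with $C$ independent of $\tau$, $h$ and $\alpha$.
\end{lemma}
\begin{proof}
On an eigenfunction of $-\Delta$ with eigenvalue $\lambda$, $\cT$ acts as the matrix $I+x(\alpha-\ii)A$ with $x=\tau\lambda\ge0$. The eigenvalues of $(\alpha-\ii)A$ are nonzero and have arguments in $(-\pi,\pi/2)$. Hence $(1+x)(I+x(\alpha-\ii)A)^{-1}$ extends continuously to the compact set $(x,\alpha)\in[0,\infty]\times[0,\bar\alpha]$, and is bounded there. The result follows by expansion in eigenfunctions.
\end{proof}

\section{The SAV schemes}
We first rewrite \eqref{eq} with an auxiliary scalar and in local coordinates. We then define the schemes, describe their cost, and prove their energy stability.

\subsection{SAV reformulation}
Fix $\kappa>0$ and consider
\begin{equation}\label{sav}
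m_t=\xi F(m),\qquad \kappa\xi'=-\Big[(\nabla m,\nabla F(m))+\alpha\|m\times\Delta m\|^2\Big],\qquad \xi(0)=1 .
\end{equation}
The bracket vanishes identically, so $\xi\equiv1$ and \eqref{sav} is equivalent to \eqref{eq}. As in \cite{LS}, we keep the bracket because the law
\[
\frac{d}{dt}\Big(E(m)+\frac\kappa2\xi^2\Big)=-\xi\alpha\|m\times\Delta m\|^2
\]
follows from \eqref{sav} without using that it vanishes. This law therefore survives an explicit approximation of $F$.

For a unit field $\mu\in V$ let
\[
X_\mu=\{w\in V:w\cdot\mu=0\},\qquad Y_\mu=\{r\in H^1:r\cdot\mu=0\}.
\]
The map $w\mapsto\cN(\mu+w)$ is defined on all of $X_\mu$, because $|\mu+w|\ge1$. Its inverse is
\[
\Psi_\mu(y)=\frac{y}{\mu\cdot y}-\mu=\frac{P_\mu y}{\mu\cdot y}\qquad(\mu\cdot y>0),
\]
which does not change when $y$ is multiplied by a positive function. If $m$ solves \eqref{eq} and $\mu\cdot m>0$, differentiation shows that $w=\Psi_\mu(m)$ solves $w_t=G_\mu(w)$, where
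\begin{equation}\label{G}
G_\mu(w)=|\mu+w|\,\big(I-(\mu+w)\mu^{\mathsf T}\big)\,F\big(\cN(\mu+w)\big).
\end{equation}
Since $\mu\cdot(\mu+w)=1$, $G_\mu$ maps $X_\mu$ into $Y_\mu$.

\subsection{A scheme of order $k$}
For a complex field $u$ and for $r\in Y_\mu^s$ define
\begin{equation}\label{Q}
\Lambda_\mu u=P_\mu\Rea u+J_\mu\Ima u,\qquad \cQ_\mu r=\Lambda_\mu\cT^{-1}r\in X_\mu^s .
\end{equation}
A \emph{sweep} with base $\mu$ is the following map of $X_\mu^s$ into itself:
\begin{equation}\label{sweep}
W\longmapsto W-\cQ_\mu\big(W-\tau AG_\mu(W)\big).
\end{equation}
Let $\tau=T/N$ and $t_n=n\tau$. Fix a smooth function $\chi$ on $\mathbb R$ with $\chi(x)=1/x$ for $x\ge\frac12$. Set $m^0=m(0)$ and $\xi^0=1$. Given $m^n$ and $\xi^n$, the scheme takes $\mu=m^n$ and performs four steps.

\medskip\noindent\textbf{Step 1 (extrapolation).} For $n\ge1$, let $p^{n-1}$ be the polynomial stored in Step 2 of the previous time step, and put
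\begin{equation}\label{guess}
W_j^{(0)}=\chi(\mu\cdot x_j)\,P_\mu x_j,\qquad x_j=m^{n-1}+p^{n-1}(1+c_j).
\end{equation}
For $n=0$, let $W^{(0)}$ be the result of $2k-2$ sweeps starting from zero.

\medskip\noindent\textbf{Step 2 (two sweeps).} Apply \eqref{sweep} twice to obtain $W^{(1)}$ and $W^{(2)}$. Put
\[
M_j=\cN(m^n+W_j^{(2)}),\qquad \hat m=M_s .
\]
Store the polynomial $p^n$ of degree at most $s$ with $p^n(0)=0$ and $p^n(c_j)=W_j^{(2)}$.

\medskip\noindent\textbf{Step 3 (auxiliary variable).} Compute
\begin{equation}\label{DZK}
\begin{gathered}
D^n=\alpha\tau\sum_jb_j\|M_j\times\Delta M_j\|^2,\qquad Z^n=E(\hat m)-E(m^n)+D^n,\\
K^n=2\|\hat m-m^n\|_{L^\infty}^2\max\{E(m^n),E(\hat m)\},
\end{gathered}
\end{equation}
and, with the conventions $0/0=0$ and $x/0=\infty$ for $x>0$,
\begin{equation}\label{xi}
1-\xi^{n+1}=\min\Big\{1,\ \frac{\big(\kappa(1-\xi^n)+Z^n\big)_+}{(\kappa-K^n)_+}\Big\}.
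\end{equation}

\noindent\textbf{Step 4 (update).} Set
\begin{equation}\label{update}
m^{n+1}=\cN\big(m^n+\xi^{n+1}(\hat m-m^n)\big).
\end{equation}

The number $Z^n$ approximates the integral of the bracket in \eqref{sav} over one step. When $K^n<\kappa$, formula \eqref{xi} gives the solution of the linear equation
\[
\kappa(\xi^{n+1}-\xi^n)=-Z^n-K^n(1-\xi^{n+1}),
\]
truncated to $[0,1]$. The last term also vanishes for the exact solution. It pays for the normalization in \eqref{update}.

\subsubsection{Efficient implementation}
Apart from $\cT^{-1}$, all operations are explicit. The operator $\cT$ does not depend on $n$ and does not mix the three Cartesian components. After $A$ is brought to triangular form, one application of $\cT^{-1}$ consists of $3s$ scalar problems
\[
u-\tau(\alpha-\ii)a\,\Delta u=r,
\]
where $a$ runs through the eigenvalues of $A$. A time step with $n\ge1$ thus requires $6s$ such problems. For the third-order scheme,
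\[
A=\begin{pmatrix}5/12&-1/12\\3/4&1/4\end{pmatrix},\qquad c=(1/3,1),\qquad a=\frac13\pm\frac{\sqrt2}{6}\,\ii .
\]
In (D) these problems are solved by the fast Fourier transform. The scheme commutes with reflections of the grid. Even data therefore give the usual cell-centered treatment of the Neumann condition on a box, with cosine transforms.

\subsubsection{Energy stability}
\begin{theorem}\label{thm:energy}
Let $m^0\in V$ be a unit field and let $\tau>0$ be arbitrary. Then the scheme is well defined, $m^n\in V$, $|m^n|=1$, $\xi^n\in[0,1]$, and
\begin{equation}\label{dlaw}
E(m^{n+1})+\frac\kappa2|\xi^{n+1}|^2+\frac\kappa2|\xi^{n+1}-\xi^n|^2+\xi^{n+1}D^n\le E(m^n)+\frac\kappa2|\xi^n|^2 .
\end{equation}
In particular, $E(m^n)\le E(m^j)+\kappa/2$ whenever $j\le n$.
\end{theorem}
\begin{proof}
Steps 1--3 are well defined by Lemma \ref{lem:T}. Write $\xi=\xi^{n+1}$, $y=(1-\xi)m^n+\xi\hat m$ and $\vartheta=\|\hat m-m^n\|_{L^\infty}$. Since $\hat m\cdot m^n=1/|m^n+W_s^{(2)}|>0$, we have $\vartheta^2\le2$. Hence
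\[
|y|^2=1-\xi(1-\xi)|\hat m-m^n|^2\ge\sigma:=1-\xi(1-\xi)\vartheta^2\ge\tfrac12,
\]
and $m^{n+1}$ is a unit field in $V$.

On the set $|x|^2\ge\sigma$, the map $\sigma^{1/2}\cN$ is the nearest-point projection onto a ball, and so it is $1$-Lipschitz. In both settings this gives $E(m^{n+1})\le E(y)/\sigma$. The convexity of $E$ and the bound $1/\sigma\le1+2\xi(1-\xi)\vartheta^2$ now yield
\begin{align*}
E(m^{n+1})&\le(1-\xi)E(m^n)+\xi E(\hat m)+\xi(1-\xi)K^n\\
&=E(m^n)-\xi D^n+\xi\big[Z^n+K^n(1-\xi)\big].
\end{align*}
By \eqref{xi}, either $\xi=0$ or $Z^n+K^n(1-\xi)\le-\kappa(\xi-\xi^n)$. In both cases
\[
E(m^{n+1})+\xi D^n+\kappa\xi(\xi-\xi^n)\le E(m^n),
\]
which is \eqref{dlaw}. The last claim follows by summation.
\end{proof}

\section{Error estimates}
Throughout this section, $m$ is a solution of \eqref{eq} with
\begin{equation}\label{reg}
\|m\|_{C^{k+1}([0,T];V)}\le M .
\end{equation}
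Constants $C$ depend only on $k$, $\kappa$, $\chi$, $\bar\alpha$, $\Omega$, $T$ and $M$. They do not depend on $\alpha$, $h$, $\tau$ or $n$. In the lemmas we assume $\tau\le\tau_0$, where $\tau_0\le1$ is sufficiently small and depends on the same quantities.

We begin with three lemmas for a fixed unit field $\mu\in V$ with $\|\mu\|_3\le M+1$. We drop the subscript $\mu$ and set
\[
L=\Gamma(\mu)\Delta:X\to Y,\qquad \cS=I-\tau AL:X^s\to Y^s .
\]
Thus $\cS$ is the variable-coefficient operator that an implicit method would have to invert. The first lemma shows that $\cQ$ nearly inverts it.

\begin{lemma}\label{lem:Q}
For $z\in X^s$ and $r\in Y^s$,
\[
\tn{\cQ r}\le C\|r\|_1,\qquad \tn{z-\cQ\cS z}\le C\tau^{1/2}\tn z,\qquad \|r-\cS\cQ r\|_1\le C\tau^{1/2}\|r\|_1 .
\]
Moreover, $\cS$ is invertible and $\tn{\cS^{-1}r}\le C\|r\|_1$.
\end{lemma}
\begin{proof}
The first bound follows from Lemma \ref{lem:T} and \eqref{scaled}. Let $\cP=\frac12(P-\ii J)$, a complex-linear pointwise operator that maps $V$ into $V$. From $\cP P=\cP$ and $\cP J=\ii\cP$ we obtain
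\begin{equation}\label{ident}
\Lambda=2\Rea\cP,\qquad \cP\Lambda=\cP .
\end{equation}
Also, $\Lambda$ is the identity on real tangent fields. Separating the real and imaginary parts of $\cT z$ gives
\begin{equation}\label{ST}
\Lambda\cT z=z-\tau A(\alpha P-J)\Delta z=\cS z,\qquad z\in X^s .
\end{equation}
By \eqref{comm} and \eqref{scaled}, the commutator $\cC=\cT\cP-\cP\cT$ satisfies
\begin{equation}\label{C}
\|\cC v\|_1\le C\tau\|v\|_2\le C\tau^{1/2}\tn v .
\end{equation}

Let $z\in X^s$ and $u=\cT^{-1}\cS z$, so that $\tn u\le C\|\cS z\|_1\le C\tn z$. By \eqref{ST} and \eqref{ident}, $\cP\cT u=\cP\Lambda\cT z=\cP\cT z$. Hence $\cT\cP(u-z)=\cC(u-z)$, and Lemma \ref{lem:T} gives
\[
\tn{\cP(u-z)}\le C\tau^{1/2}\tn z .
\]
Since $\cQ\cS z-z=\Lambda(u-z)=2\Rea\cP(u-z)$, the second bound follows.

Next let $r\in Y^s$, $u=\cT^{-1}r$ and $z=\Lambda u=\cQ r$. Since $\cP z=\cP u$,
\[
\cP\cT z=\cT\cP u-\cC z=\cP r+\cC(u-z).
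\]
Taking twice the real part gives $\cS\cQ r=r+2\Rea\cC(u-z)$. The third bound follows from \eqref{C}.

For small $\tau$, both $\cQ\cS$ and $\cS\cQ$ are therefore invertible by Neumann series, and $\cS^{-1}=\cQ(\cS\cQ)^{-1}$.
\end{proof}

\begin{lemma}\label{lem:RK}
If $z_0\in X$, $f\in Y^s$, and $v\in X^s$ satisfies $v=z_0\one+\tau A(Lv+f)$, then
\[
\|v_s\|_1\le(1+C\tau)\|z_0\|_1+C\tau\|f\|_1 .
\]
\end{lemma}
\begin{proof}
By Lemma \ref{lem:Q}, $f$ contributes at most $C\tau\|f\|_1$ to $\|v\|_1$. We may therefore assume $f=0$, in which case $\|v\|_1\le C\|z_0\|_1$. Then \eqref{alg} in $H^1$, together with \eqref{diss}, gives
\[
\|v_s\|_1^2\le\|z_0\|_1^2+2\tau\sum_jb_j(Lv_j,v_j)_1\le(1+C\tau)\|z_0\|_1^2 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:G}
If $w,z\in X$ and $\|w\|_3,\|z\|_3\le1$, then
\[
\tau\|G(w+z)-G(w)-Lz\|_1\le C\big(\tau+\|w\|_3+\|z\|_3\big)\tn z .
\]
\end{lemma}
\begin{proof}
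By \eqref{G}, $G(w)=B(\mu,w)\,\Delta\cN(\mu+w)$ with a smooth matrix function $B$. The product $(B,y)\mapsto B\Delta y$ is bounded from $H^3\times V$ to $H^1$. Hence $G:X\to Y$ has bounded second derivatives on bounded sets, and
\[
\|G(w+z)-G(w)-G'(0)z\|_1\le C(\|w\|_3+\|z\|_3)\|z\|_3 .
\]
Since $\mu\cdot F(\mu)=0$, differentiation of \eqref{G} gives $G'(0)z=PF'(\mu)z$, where
\[
F'(\mu)z=Lz-\alpha\big(z(\mu\cdot\Delta\mu)+\mu(z\cdot\Delta\mu)\big)-z\times\Delta\mu .
\]
The cross product of two tangent vectors is normal, so $P(z\times\Delta\mu)=-(\mu\cdot\Delta\mu)Jz$. Therefore
\begin{equation}\label{jacobi}
G'(0)z=PF'(\mu)z=Lz-(\mu\cdot\Delta\mu)\,\Gamma(\mu)z .
\end{equation}
By \eqref{prod} and \eqref{normal}, the last term is bounded in $H^1$ by $C\|z\|_1$.
\end{proof}

We now turn to the errors
\[
e^n=m^n-m(t_n),\qquad \eta^n=1-\xi^n\in[0,1].
\]
Fix $n<N$, suppose that $\tn{e^n}\le\tau^2$, and take $\mu=m^n$. Then $\|e^n\|_3\le\tau$, and the preceding lemmas apply. For $t_n\le t\le\min\{t_{n+2},T\}$ we have $\|m(t)-\mu\|_3\le C\tau$. The exact solution can thus be written in the coordinates based at the numerical solution:
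\begin{equation}\label{w}
w(t)=\Psi_\mu(m(t))\in X,\qquad \|w(t)\|_3\le C\tau,\qquad \|\partial_t^lw(t)\|_3\le C\quad(l\le k+1).
\end{equation}
Put $\mathbf w=(w(t_n+c_j\tau))_{j=1}^s$ and $z_0=-w(t_n)$. Since $w_t=G(w)$, the order conditions give
\begin{equation}\label{defect}
\mathbf w=-z_0\one+\tau AG(\mathbf w)+\delta,\qquad \delta\in X^s,\quad \|\delta\|_3\le C\tau^k,\quad \|\delta_s\|_3\le C\tau^{k+1}.
\end{equation}
From $|\mu-e^n|=1$ we get $\mu\cdot e^n=\frac12|e^n|^2$, and hence
\[
z_0=\frac{e^n-\frac12|e^n|^2\mu}{1-\frac12|e^n|^2}.
\]
As $\|e^n\|_3\le\tau$, this implies
\begin{equation}\label{z0}
\|z_0-e^n\|_1\le C\tau\|e^n\|_1,\qquad \tn{z_0}\le C\tn{e^n}.
\end{equation}
Finally, define
\begin{equation}\label{sharp}
z^\sharp=\cS^{-1}(z_0\one-\delta),\qquad\text{so that}\qquad\tn{z^\sharp}\le C(\|e^n\|_1+\tau^k).
\end{equation}

Suppose that a sweep takes $\mathbf w+z$ to $\mathbf w+z^+$, where $\|z\|_3\le1$. Let $R=G(\mathbf w+z)-G(\mathbf w)-Lz$. By \eqref{defect}, the residual in \eqref{sweep} equals $\cS(z-z^\sharp)-\tau AR$. Thus
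\[
z^+-z^\sharp=(I-\cQ\cS)(z-z^\sharp)+\tau\cQ AR,
\]
and Lemmas \ref{lem:Q} and \ref{lem:G} give the basic inequality
\begin{equation}\label{basic}
\tn{z^+-z^\sharp}\le C\tau^{1/2}\tn{z-z^\sharp}+C(\tau+\|z\|_3)\tn z .
\end{equation}
We shall write
\[
z^{(l)}=W^{(l)}-\mathbf w,\qquad g_n=\tn{z^{(0)}},\qquad a_n=\|e^n\|_1+g_n+\tau^k,\qquad \eps_j=M_j-m(t_n+c_j\tau).
\]
The next three lemmas use the hypothesis
\begin{equation}\label{H}
\tn{e^n}\le\tau^2,\qquad g_n\le\tau^2,
\end{equation}
which implies $a_n\le3\tau^2$.

\begin{lemma}\label{lem:step}
If \eqref{H} holds, then $\|\hat m-m^n\|_3\le C\tau$ and
\begin{gather}
\|\eps_s\|_1\le\|e^n\|_1+C\tau a_n,\label{s1}\\
\tn{z^{(2)}}+\max_j\tn{\eps_j}\le C(\|e^n\|_1+\tau^k+\tau a_n).\label{s2}
\end{gather}
Moreover, there are $v\in X^s$ and $\rho\in H^1$ such that
\begin{equation}\label{s3}
\eps_s-e^n=\tau\sum_jb_jLv_j+\rho,\qquad \|v\|_1\le Ca_n,\qquad \|\rho\|_1\le C\tau a_n .
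\end{equation}
\end{lemma}
\begin{proof}
Since $\|z^{(0)}\|_3\le\tau$, \eqref{basic} and \eqref{sharp} give $\tn{z^{(1)}-z^\sharp}\le C\tau^{1/2}a_n$. In particular, $\tn{z^{(1)}}\le Ca_n$ and $\|z^{(1)}\|_3\le C\tau$. A second application of \eqref{basic} yields
\begin{equation}\label{two}
\tn{z^{(2)}-z^\sharp}\le C\tau a_n .
\end{equation}
This proves the bound on $z^{(2)}$ in \eqref{s2}. It also shows that $\|W^{(2)}\|_3\le C\tau$, and hence $\|\hat m-m^n\|_3\le C\tau$.

We have $\eps_j=\cN(\mu+\mathbf w_j+z_j^{(2)})-\cN(\mu+\mathbf w_j)$ and $\cN'(\mu)=P$. By \eqref{comp}, $\eps_j=B_jz_j^{(2)}$ with $\|B_j-P\|_3\le C\tau$. Therefore
\begin{equation}\label{epsz}
\tn{\eps_j-z_j^{(2)}}\le C\tau\tn{z_j^{(2)}}\le C\tau a_n,
\end{equation}
which completes the proof of \eqref{s2}.

The tuple $v=z^\sharp+\delta$ satisfies
\[
v=z_0\one+\tau A(Lv-L\delta),\qquad \|v\|_1\le Ca_n,\qquad\|L\delta\|_1\le C\tau^k .
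\]
By \eqref{two}, \eqref{epsz} and the bound on $\delta_s$, we have $\|\eps_s-v_s\|_1\le C\tau a_n$. Now \eqref{s1} follows from Lemma \ref{lem:RK} and \eqref{z0}. Finally, \eqref{s3} follows from $v_s-z_0=\tau\sum_jb_j(Lv_j-L\delta_j)$ and \eqref{z0}.
\end{proof}

\begin{lemma}\label{lem:xi}
If \eqref{H} holds, then
\[
\eta^{n+1}\le(1+C\tau^2)\eta^n+C\tau a_n,\qquad \|m^{n+1}-\hat m\|_3\le C\tau\eta^{n+1}.
\]
\end{lemma}
\begin{proof}
Subtracting the integrated law \eqref{law} from the definition of $Z^n$, we find
\begin{align*}
Z^n={}&\big(\nabla m(t_n),\nabla(\eps_s-e^n)\big)+\big(\nabla(m(t_{n+1})-m(t_n)),\nabla\eps_s\big)\\
&+\tfrac12\big(\|\nabla\eps_s\|^2-\|\nabla e^n\|^2\big)+\Big(D^n-\alpha\int_{t_n}^{t_{n+1}}\|m\times\Delta m\|^2dt\Big).
\end{align*}
For the first term we use \eqref{s3} and \eqref{diss}. They give
\[
|(\nabla m(t_n),\nabla Lv_j)|=|(\Delta m(t_n),Lv_j)|\le C\|v_j\|_1\le Ca_n,
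\]
so this term is bounded by $C\tau a_n$. The second term is bounded by $C\tau a_n$, and the third by $Ca_n^2\le C\tau a_n$.

In the last term, the quadrature error for the exact integrand is $O(\tau^{k+1})$. At the time $t_n+c_j\tau$, put $q=m\times\Delta m$, which is bounded in $H^1$. Then
\[
M_j\times\Delta M_j-q=\eps_j\times\Delta m+M_j\times\Delta\eps_j .
\]
By \eqref{prod}, $\|\eps_j\times\Delta m\|\le C\|\eps_j\|_1$ and
\[
|(q,M_j\times\Delta\eps_j)|=|(\nabla(q\times M_j),\nabla\eps_j)|\le C\|\eps_j\|_1 .
\]
Together with \eqref{scaled} and \eqref{s2}, this gives
\[
\big|\|M_j\times\Delta M_j\|^2-\|q\|^2\big|\le C\|\eps_j\|_1+C\|\eps_j\|_2^2\le Ca_n+C\tau^{-1}a_n^2\le Ca_n .
\]
We conclude that $|Z^n|\le C\tau a_n$.

By Lemma \ref{lem:step}, $K^n\le C\tau^2\le\kappa/2$. Hence \eqref{xi} implies
\[
\eta^{n+1}\le\frac{\kappa\eta^n+|Z^n|}{\kappa-K^n},
\]
which is the first claim. The second follows from \eqref{comp}, because
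\[
m^{n+1}-\hat m=\cN\big(\hat m-\eta^{n+1}(\hat m-m^n)\big)-\cN(\hat m).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:guess}
We have $g_0\le C\tau^k$. If \eqref{H} holds and $n+1<N$, then
\[
g_{n+1}\le C(\tn{e^n}+\tau^k+\tau a_n).
\]
\end{lemma}
\begin{proof}
For $n=0$ we have $e^0=0$ and $\tn{z^\sharp}\le C\tau^k$. As long as $\|z\|_3\le C\tau^{1/2}$, \eqref{basic} gives
\[
\tn{z^+}\le C\tau^{1/2}\tn z+C\tau^k .
\]
The starting error is $z=-\mathbf w$, with $\|z\|_3\le C\tau$. By induction, the error after $l$ sweeps, $1\le l\le2k-2$, satisfies $\tn z\le C\tau^{1+l/2}$ and hence $\|z\|_3\le C\tau^{1/2}$. The case $l=2k-2$ is the first claim.

For the second claim, note that $p^n(\theta)-w(t_n+\theta\tau)$ takes the values $z_0,z_1^{(2)},\dots,z_s^{(2)}$ at $\theta=0,c_1,\dots,c_s$. By \eqref{w}, the error of interpolation of $w$ at these nodes is $O(\tau^{s+1})=O(\tau^k)$ in $H^3$ for $0\le\theta\le2$. Put
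\[
x_j=m^n+p^n(1+c_j),\qquad \bar x_j=m^n+w(t_{n+1}+c_j\tau).
\]
Then \eqref{z0} and \eqref{s2} give
\[
\tn{x_j-\bar x_j}\le C(\tn{e^n}+\tau^k+\tau a_n),
\]
and both fields are bounded in $H^3$.

The fields $\bar x_j$ and $m^{n+1}$ are within $C\tau$ of $m^n$ in $H^3$, so $m^{n+1}\cdot\bar x_j\ge\frac12$. Moreover, $\bar x_j$ is a positive multiple of $m(t_{n+1}+c_j\tau)$. The smooth map $x\mapsto\chi(m^{n+1}\cdot x)P_{m^{n+1}}x$ therefore sends $\bar x_j$ to the exact stage value $\Psi_{m^{n+1}}(m(t_{n+1}+c_j\tau))$. It sends $x_j$ to the guess \eqref{guess} of the next step. The claim follows from \eqref{comp} and \eqref{scaled}.
\end{proof}

These lemmas combine to give the main result.

\begin{theorem}\label{thm:time}
Let $k\ge3$ and $0\le\alpha\le\bar\alpha$. In setting (C) or (D), let $m$ be a solution of \eqref{eq} that satisfies \eqref{reg}. Then, for every time step $\tau=T/N$,
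\[
\max_{0\le n\le N}\big(\|m^n-m(t_n)\|_1+|\xi^n-1|\big)\le C\tau^k,
\]
where $C$ is independent of $\tau$, $h$ and $\alpha$.
\end{theorem}
\begin{proof}
Put $u_n=\|e^n\|_1+\eta^n$ and $y_n=\tn{e^n}$. Recall that $e^{n+1}=\eps_s+(m^{n+1}-\hat m)$. By Lemmas \ref{lem:step}--\ref{lem:guess}, there is $C_0\ge1$ such that $g_0\le C_0\tau^k$ and, whenever \eqref{H} holds,
\begin{align*}
u_{n+1}&\le u_n+C_0\tau(u_n+\tau^k+g_n),\\
y_{n+1}&\le C_0(u_n+\tau^k+\tau g_n),\\
g_{n+1}&\le C_0(y_n+\tau^k+\tau g_n).
\end{align*}
The last inequality is needed only for $n+1<N$. Let $U_n=\exp(5C_0^3t_n)\,\tau^k$. Decrease $\tau_0$ so that
\[
4C_0^2\tau_0\le1,\qquad 4C_0^2\exp(5C_0^3T)\,\tau_0^{k-2}\le1 .
\]
We claim that, for $\tau\le\tau_0$,
\begin{equation}\label{ind}
u_n+\tau^k\le U_n,\qquad y_n\le2C_0U_n,\qquad g_n\le4C_0^2U_n .
\end{equation}
This is true for $n=0$, since $u_0=y_0=0$. If it is true for some $n$, then \eqref{H} holds by the choice of $\tau_0$, and $\tau g_n\le U_n$. The three inequalities above then give
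\[
u_{n+1}+\tau^k\le(1+5C_0^3\tau)U_n,\qquad y_{n+1}\le2C_0U_n,\qquad g_{n+1}\le C_0(2C_0+2)U_n .
\]
This proves \eqref{ind} for $n+1$, and hence the theorem for $\tau\le\tau_0$.

For $\tau>\tau_0$, Theorem \ref{thm:energy} bounds $\|m^n\|_1$ and $\xi^n$. The error is then at most $C\le C\tau_0^{-k}\tau^k$.
\end{proof}

In setting (D), Theorem \ref{thm:time} compares the scheme with the solution of the grid equation. Lemma \ref{lem:grid} in the appendix shows that this solution satisfies \eqref{reg} uniformly in $h$ and is within $Ch^2$ of the solution of \eqref{LL}. The triangle inequality gives the fully discrete result.

\begin{theorem}\label{thm:full}
Let $k\ge3$ and $0\le\alpha\le\bar\alpha$, and let $m$ be a smooth solution of \eqref{LL} on the torus for $0\le t\le T$. Let $m^n$ be computed in setting (D) from the grid values of $m(0)$. Then, for all $\tau$ and $h$,
\[
\max_{0\le n\le N}\|m^n-m(t_n)\|_1\le C(\tau^k+h^2).
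\]
The constant depends only on $k$, $\kappa$, $\chi$, $\bar\alpha$, $T$ and bounds for finitely many derivatives of $m$.
\end{theorem}

The same estimate holds for the Neumann problem on a cube whenever the even extension of the solution is smooth.

\section{Concluding remarks}
High order, constant coefficients, exact length and unconditional energy stability can be achieved together for the Landau--Lifshitz equation, with error bounds that hold for arbitrarily small and for zero damping. The scalar auxiliary variable provides the energy law for every step size. The complex resolvent provides the accuracy, without artificial diffusion.

The results have some limits. The monotone quantity is $E(m^n)+\frac\kappa2|\xi^n|^2$, so the exchange energy itself can rise by at most $\kappa/2$. The error bounds require a smooth solution. In an under-resolved computation $\xi^n$ may fall well below one, and we do not claim convergence to weak solutions. We have treated the exchange field only, and the fully discrete theorem concerns uniform grids. No numerical experiments are reported. Anisotropy, the stray field and finite element discretizations remain to be studied.

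\appendix
\section{Regularity of the grid solution}
In this appendix $\Delta$ and $F$ denote the differential operators, and $\Delta_h$ and $F_h$ their finite difference versions. The proof uses Strang's technique of approximate solutions \cite{St}.

\begin{lemma}\label{lem:grid}
Let $m$ be as in Theorem \ref{thm:full}. Let $m_h$ solve $\partial_tm_h=F_h(m_h)$ on the grid, with $m_h(0)=m(0)$. Then, in the grid norms,
\[
\|m_h\|_{C^{k+1}([0,T];V)}\le C,\qquad \max_{0\le t\le T}\|m_h(t)-m(t)\|_1\le Ch^2,
\]
where $C$ depends only on $k$, $\bar\alpha$, $T$ and bounds for finitely many derivatives of $m$.
\end{lemma}
\begin{proof}
The grid equation is an ordinary differential equation on a product of spheres, so $m_h$ exists on $[0,T]$. The claims are clear for the finitely many grids with $h\ge h_0$, and we assume that $h$ is small. The proof has three steps.

\medskip\noindent\textbf{Step 1.} Write $P=P_m$ and $J=J_m$. We show that, for every smooth $f$ with $f\cdot m=0$, the problem
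\begin{equation}\label{lin}
P\partial_tu=PF'(m)u+f,\qquad u\cdot m=0,\qquad u(0)=0
\end{equation}
has a smooth solution, with bounds independent of $\alpha$.

On tangent fields, the covariant derivatives $\mathcal D_t=P\partial_t$ and $\mathcal D_i=P\partial_i$ are compatible with the inner product. They commute with $J$, because $\partial m\times u$ is normal. Let $\mathcal L=\sum_i\mathcal D_i^2$. Since $\partial_iu=\mathcal D_iu-(\partial_im\cdot u)m$, we have
\[
P\Delta u=\mathcal Lu-\sum_i(\partial_im\cdot u)\,\partial_im .
\]
By \eqref{jacobi}, problem \eqref{lin} takes the form
\[
\mathcal D_tu=(\alpha-J)\mathcal Lu+Bu+f,
\]
where $B$ is a smooth operator of order zero.

The operator $(I-\mathcal L)^j$ is elliptic and invertible, so $\|(I-\mathcal L)^ju\|$ is equivalent to $\|u\|_{2j}$. It commutes with $(\alpha-J)\mathcal L$, and its commutator with $\mathcal D_t$ is a spatial operator of order at most $2j$. For tangent $v$ we also have
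\[
((\alpha-J)\mathcal Lv,v)=-\alpha\sum_i\|\mathcal D_iv\|^2\le0 .
\]
Consequently,
\[
\frac{d}{dt}\|(I-\mathcal L)^ju\|^2\le C_j\big(\|(I-\mathcal L)^ju\|^2+\|f\|_{2j}^2\big).
\]
If $\epsilon\mathcal Lu$ with $0<\epsilon\le1$ is added to the right-hand side, the problem becomes a linear parabolic system. It has a smooth solution, which obeys the same estimate. Letting $\epsilon\to0$ gives the solution of \eqref{lin}. Its time derivatives are bounded by means of the equation.

\medskip\noindent\textbf{Step 2.} We construct smooth tangent fields $u_1,\dots,u_{k+1}$, independent of $h$ and zero at $t=0$, such that
\[
U_h=\cN\Big(m+\sum_{i=1}^{k+1}h^{2i}u_i\Big)
\]
satisfies
\begin{equation}\label{res}
R_h:=\partial_tU_h-F_h(U_h)=O(h^{2k+4})\quad\text{in every }C^j\text{ norm}.
\end{equation}
Here the stencil of $\Delta_h$ is applied to functions on the torus. By Taylor's formula, the residual of any such finite sum has an expansion in powers of $h^2$ with smooth coefficients.

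Suppose that the sum with $u_1,\dots,u_{i-1}$ has residual $h^{2i}f+O(h^{2i+2})$. This is true for $i=1$. The residual is orthogonal to $U_h=m+O(h^2)$, so $f\cdot m=0$. Adding $h^{2i}u_i$ with a tangent field $u_i$ changes the leading coefficient to
\[
f+\partial_tu_i-F'(m)u_i .
\]
This field is tangent for the same reason, and therefore equals $f+P\partial_tu_i-PF'(m)u_i$. By Step 1 we can choose $u_i$ so that it vanishes. Induction gives \eqref{res}.

\medskip\noindent\textbf{Step 3.} On the grid, $e=m_h-U_h$ satisfies $e(0)=0$ and
\[
\partial_te=\Gamma(m_h)\Delta_he+\big(\Gamma(m_h)-\Gamma(U_h)\big)\Delta_hU_h-R_h .
\]
As long as $\|e\|_3\le1$, the bounds \eqref{diss}, \eqref{prod} and \eqref{res} give
\[
\frac{d}{dt}\|e\|_1^2\le C\|e\|_1^2+Ch^{4k+8},
\]
and hence $\|e\|_1\le Ch^{2k+4}$. The inverse inequality $\|e\|_j\le Ch^{1-j}\|e\|_1$ then shows that $\|e\|_3\le\frac12$ for small $h$. By continuity, these bounds hold on all of $[0,T]$.

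Since $U_h=m+O(h^2)$, the second claim follows. The inverse inequality also gives $\|m_h\|_{2k+5}\le C$. Differentiating the grid equation in time and using \eqref{prod}, we obtain by induction
\[
\|\partial_t^lm_h\|_{2k+5-2l}\le C,\qquad 0\le l\le k+1 .
\]
This proves the first claim.
\end{proof}

\end{document}
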